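# The only cycles with uniform mixing are $C_3$ and $C_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 2003 conjecture of Ahmadi, Belk, Tamon and Wendler that the continuous-time quantum walk on the cycle $C_n$ is never exactly uniform when $n\ge5$. The conjecture was known for even $n$, prime $n$, and $n=9,15$. We also construct Cayley graphs of $\mathbb Z_p^4$ with uniform mixing for every odd prime $p$. This disproves a conjecture of Mullin and answers a problem of Coutinho and Guo.

## 1. Introduction

Let $A$ be the adjacency matrix of a graph on $n$ vertices, and let $U(t)=\exp(itA)$. The graph admits *uniform mixing* at time $\tau$ if every entry of $U(\tau)$ has absolute value $n^{-1/2}$. The cycles $C_3$ and $C_4$ do so at times $2\pi/9$ and $\pi/4$. Ahmadi, Belk, Tamon and Wendler [2] conjectured that no other cycle does.

**Previous results.** Carlson et al. [6] excluded $C_5$, and Adamczak et al. [1] excluded several families of even cycles. Godsil, Mullin and Roy [11] excluded all even $n\ge6$ and all primes $n\ge5$. The case $n=9$ appears in the problem list of Coutinho and Guo [7]. In 2026, Gröbner basis computations excluded $C_9$ (Cao and Zhu [5]; Gray, Patel and Young [12]) and $C_{15}$ [5]. To our knowledge, every other odd composite length was open.

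**Theorem 1.** *The cycle $C_n$ admits uniform mixing if and only if $n\in\{3,4\}$.*

**Method.** As in Godsil's *Periodic graphs* [9], the spectral decomposition turns a condition on the entries of $U(\tau)$ into relations among the phases $\exp(i\tau\theta)$, and these relations are tested against the arithmetic of the eigenvalues $\theta$. For periodicity the phases coincide, which gives Godsil's ratio condition. For uniform mixing they satisfy polynomial equations.

When $n$ is prime, Haagerup [13] showed that these equations have finitely many solutions up to scaling, and [11] concludes with the Gelfond–Schneider theorem. Finiteness fails when $n$ has a square factor [3]. We replace it by the following bound, which is the main new ingredient. Write $\zeta=\exp(2\pi i/n)$, and let $\varphi$ be Euler's function.

**Theorem 2.** *Let $n\ge5$ be odd. Let $(z_j)_{j\in\mathbb Z_n}$ be complex numbers of absolute value $1$ such that*

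- *(a) $u_x:=\sum_j z_j\zeta^{jx}$ satisfies $|u_x|^2=n$ for all $x\in\mathbb Z_n$;*
- *(b) $z_{-j}=z_j$ for all $j$;*
- *(c) the product of the $z_j$ over any coset of any nontrivial subgroup of $\mathbb Z_n$ is $1$.*

*Then $\mathbb Q(z_j:j\in\mathbb Z_n)$ has transcendence degree less than $\varphi(n)/4$.*

A theorem of Diaz gives the opposite inequality for the phases of $C_n$, and Theorem 1 follows. Our proof of Theorem 2 uses valuations and needs no computer calculation. The idea of applying uncertainty principles to leading terms is Haagerup's [13].

Section 6 shows that uniform mixing does not force integer eigenvalues in general, even for abelian Cayley graphs.

## 2. Theorem 2 implies Theorem 1

A tuple $(x_1,\dots,x_d)$ of $\mathbb Q$-linearly independent complex numbers satisfies the *technical hypothesis* if, for every $\varepsilon>0$ and all sufficiently large $H$,
$$|h_1x_1+\dots+h_dx_d|\ge\exp(-H^\varepsilon)$$
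for all integers $h_\mu$ with $0<\max|h_\mu|\le H$.

**Diaz's theorem** ([8]; see also [15]). *Let $(x_1,\dots,x_d)$ and $(y_1,\dots,y_\ell)$, with $d,\ell\ge2$, each be $\mathbb Q$-linearly independent and satisfy the technical hypothesis. Then the field generated by the $x_\mu$ and the $\exp(x_\mu y_\nu)$ has transcendence degree at least $\lfloor (d\ell+d)/(d+\ell)\rfloor$ over $\mathbb Q$.*

Even $n\ge6$ are excluded by [11]. So let $n\ge5$ be odd, and suppose $C_n$ admits uniform mixing at time $\tau$. Clearly $\tau\neq0$.

The eigenvalues of $C_n$ are $\theta_j=\zeta^j+\zeta^{-j}$. Put $z_j=\exp(i\tau\theta_j)$. The spectral decomposition gives $U(\tau)_{x,0}=u_x/n$, so (a) holds. Condition (b) is clear. Condition (c) holds because the $\theta_j$ sum to zero on every coset of a nontrivial subgroup.

The number $\theta_1$ has degree $d=\varphi(n)/2\ge2$. Take
$$x_\mu=\theta_1^{\mu-1},\qquad y_\nu=i\tau\theta_1^{\nu-1}\qquad(1\le\mu,\nu\le d).$$
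Both tuples satisfy the technical hypothesis, because Liouville's inequality gives a lower bound of the form $cH^{-(d-1)}$ with $c>0$.

Every power of $\theta_1$ is a rational combination of the $\theta_j$. Hence all $x_\mu$ and $\exp(x_\mu y_\nu)$ are algebraic over $\mathbb Q(z_j:j\in\mathbb Z_n)$. This field therefore has transcendence degree at least
$$\lfloor(d+1)/2\rfloor\ge\varphi(n)/4,$$
contradicting Theorem 2. ∎

## 3. Tools

Throughout Sections 3–5, $(z_j)$ satisfies the hypotheses of Theorem 2. Let $K$ be the algebraic closure in $\mathbb C$ of $\mathbb Q(z_j:j\in\mathbb Z_n)$, and let $r$ be its transcendence degree. We assume for a contradiction that
$$4r\ge\varphi(n).\tag{1}$$
In particular $r\ge1$. Note that $\bar z_j=1/z_j$ and $\bar u_x=n/u_x$.

### Valuations

A *coordinate field* is the algebraic closure in $\mathbb C$ of a field generated over $\mathbb Q$ by some of the $z_j$. Every coordinate field contains $\zeta$ and is invariant under complex conjugation.

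Let $k\subseteq F$ be coordinate fields. A *$k$-valuation* on $F$ is a valuation $v$, with values in an ordered abelian group, that is trivial on $k$ and has residue field $k$. We put $v(0)=\infty$. We use three standard facts.

**(V1)** Given a transcendence basis of $F/k$, there is a real-valued $k$-valuation whose values on this basis are $\mathbb Q$-linearly independent. Indeed, the monomial valuation with such values has residue field $k$. Any extension to $F$ has the same residue field, since $k$ is algebraically closed.

**(V2)** If $v$ is a $k$-valuation, so is $v^*(\alpha):=v(\bar\alpha)$. Passing from $v$ to $v^*$ negates the values of the $z_j$ and $u_x$ that lie in $F$.

**(V3)** The residue map on the valuation ring is $k$-linear, so it extends to a $k$-linear map $\rho:F\to k$. We have $\rho(\alpha)=0$ if $v(\alpha)>0$. For $\alpha\ne0$, it follows that
$$\rho(\alpha)\rho(1/\alpha)=\begin{cases}1&\text{if }v(\alpha)=0,\\0&\text{otherwise.}\end{cases}$$

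**Lemma 3.** *For every $k$-valuation $v$ on $K$, the lists $(v(z_j))_{j\in\mathbb Z_n}$ and $(v(u_x))_{x\in\mathbb Z_n}$ agree as multisets.*

*Proof.* Let $w\in K^\times$, and put $X_j=\rho(z_j/w)$ and $Y_j=\rho(w/z_j)$. By linearity,
$$\sum_jX_j\zeta^{jx}=\rho(u_x/w),\qquad \sum_jY_j\zeta^{-jx}=\rho(w\bar u_x)=n\rho(w/u_x).$$
Multiplying these identities and summing over $x$ gives
$$\sum_jX_jY_j=\sum_x\rho(u_x/w)\rho(w/u_x).$$
By (V3), the left side counts the $j$ with $v(z_j)=v(w)$, and the right side counts the $x$ with $v(u_x)=v(w)$. ∎

### Partial Fourier transforms

Fix a factorisation $n=mM$ and put $\xi=\zeta^M$. For $s\in\mathbb Z$ and $c\in\mathbb Z_m$, define
$$a_s(c)=\sum_{y\in\mathbb Z_m}z_{s+My}\,\xi^{yc},\qquad R_c=\{x\in\mathbb Z_n:x\equiv c \pmod m\}.$$
Then $|R_c|=M$, and orthogonality of characters gives
$$\sum_{x\in R_c}u_x\zeta^{-sx}=M\,a_s(c).\tag{2}$$

For $\kappa\ge0$, let
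$$I_\kappa=\{-\kappa+1,-\kappa+3,\dots,\kappa-1\}.$$
This is a symmetric progression of $\kappa$ integers, with $I_0=\emptyset$. Since $n$ is odd, the numbers $\zeta^{-2x}$ for $x\in\mathbb Z_n$ are distinct. The Vandermonde determinant therefore gives the following form of the BCH bound.

**(B)** If $(b_x)_{x\in\mathbb Z_n}$ is nonzero and $\sum_xb_x\zeta^{-sx}=0$ for all $s\in I_\kappa$, then at least $\kappa+1$ of the $b_x$ are nonzero.

**Lemma 4.** *Let $v$ be a $k$-valuation on $K$. Suppose that $a_{s_0}(c)\ne0$ and that $v(a_{s_0}(c))<v(a_s(c))$ for all $s\in I_\kappa$. Then $\min_{x\in R_c}v(u_x)$ is at most $v(a_{s_0}(c))$ and is attained at least $\kappa+1$ times. In particular, $\kappa<M$.*

*Proof.* The upper bound on the minimum follows from (2). Let $w$ be an element of least value among the $u_x$ with $x\in R_c$. For $s\in I_\kappa$, divide (2) by $w$ and take residues:
$$\sum_{x\in R_c}\rho(u_x/w)\zeta^{-sx}=0.$$
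The nonzero coefficients occur exactly where the minimum is attained. Apply (B). ∎

### Primitive functions

Let $g>1$ be odd. Call a function on $\mathbb Z_g$ *primitive* if it sums to zero on every coset of every nontrivial subgroup. Equivalently, its Fourier transform is supported on the units of $\mathbb Z_g$. By (c), the function $j\mapsto v(z_j)$ is primitive for every real-valued valuation $v$ on $K$.

Let $\Pi$ be the orthogonal projection of $\mathbb C^g$ onto the primitive functions. The evaluation of Ramanujan sums gives
$$\Pi_{yy'}=\frac{\varphi(g)}g\cdot\frac{\mu(o)}{\varphi(o)},$$
where $o$ is the additive order of $y-y'$ and $\mu$ is the Möbius function. If $o>1$ is odd and $\mu(o)=1$, then $\varphi(o)\ge8$. Hence
$$\Pi_{yy}=\frac{\varphi(g)}g,\qquad \Pi_{yy'}\le\frac{\varphi(g)}{8g}\quad(y\ne y').\tag{3}$$

We also use the elementary inequality, for orthogonal projections $P$ and $P'$,
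$$\dim(\operatorname{im}P\cap\operatorname{im}P')\le\operatorname{tr}(PP').\tag{4}$$
It holds because $PP'P$ is positive semidefinite and fixes the intersection pointwise.

## 4. At most four distinct prime factors

**Lemma 5.** $6r-4\le n$.

*Proof.* Put $\kappa=2r-2$, and let $k$ be the coordinate field generated by the $z_s$ with $s\in I_\kappa$. By (b), its transcendence degree is at most $r-1$. So (V1) gives a real $k$-valuation $v$ on $K$ for which the $v(z_j)$ are not all zero. They sum to zero, so both signs occur.

Apply Lemma 4 with $m=1$, so that $a_s(0)=z_s$, to both $v$ and $v^*$. At least $\kappa+1$ of the $v(u_x)$ are negative, at least $\kappa+1$ are positive, and $\kappa<n$.

The elements of $I_\kappa$ are therefore distinct modulo $n$, so at least $\kappa$ of the $v(z_j)$ are zero. Lemma 3 now gives $3\kappa+2\le n$. ∎

The next lemma uses the uncertainty principle for prime order [14]: a nonzero function $X$ on $\mathbb Z_p$ satisfies $|\operatorname{supp}X|+|\operatorname{supp}\widehat X|\ge p+1$.

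**Lemma 6.** *Let $p$ be a prime divisor of $n$, and put $\kappa=\lfloor 2(r-1)/(p-1)\rfloor$. Then*
$$(p+3)(\kappa+1)\le(p-1)(n/p-\kappa).$$

*Proof.* Take $m=p$ and $M=n/p$. Let $k$ be the coordinate field generated by all $z_{s+My}$ with $s\in I_\kappa$ and $y\in\mathbb Z_p$.

By (b) and (c), each pair $\pm s$ contributes at most $p-1$ to the transcendence degree of $k$. The index $s=0$, if present, contributes at most $(p-1)/2$. The total is at most $\kappa(p-1)/2<r$.

By (V1), there is a real $k$-valuation $v$ on $K$ with
$$\lambda:=\max_j|v(z_j)|>0.$$
Replacing $v$ by $v^*$ if necessary, we may assume that
$$J=\{j:v(z_j)=-\lambda\}$$
is nonempty. On each coset $s+M\mathbb Z_n$, the $p$ values $v(z_j)$ sum to zero and are at most $\lambda$. Hence $J$ contains at most $(p-1)/2$ points of each coset.

Choose $s_0\in J$ and put $w=z_{s_0}$. The function $y\mapsto\rho(z_{s_0+My}/w)$ on $\mathbb Z_p$ is nonzero and has support of size at most $(p-1)/2$. Its Fourier transform is $c\mapsto\rho(a_{s_0}(c)/w)$. By the uncertainty principle,
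$$v(a_{s_0}(c))=-\lambda$$
for at least $(p+3)/2$ values of $c$.

For $s\in I_\kappa$ we have $a_s(c)\in k$, so Lemma 4 applies to each of these values of $c$. Also, $v(u_x)\ge-\lambda$ for every $x$. Each corresponding $R_c$ therefore contains at least $\kappa+1$ points with $v(u_x)=-\lambda$. By Lemma 3,
$$|J|\ge(p+3)(\kappa+1)/2.$$

Lemma 4 also gives $\kappa<M$, so the $\kappa$ cosets indexed by $I_\kappa$ are distinct. The set $J$ avoids all of them, whence
$$|J|\le(p-1)(M-\kappa)/2.$$
Comparing the two bounds proves the lemma. ∎

Suppose now that $n$ has at most four distinct prime factors. If $n$ is prime, Lemma 6 with $p=n$ gives $p+3\le p-1$, which is false. So let $n$ be composite. In each of the following cases we show that $4r<\varphi(n)$, contradicting (1).

**Case $3\mid n$.** Lemma 6 with $p=3$ and $\kappa=r-1$ gives $4r\le n/3+1$. On the other hand,
$$\frac{\varphi(n)}n\ge\frac23\cdot\frac45\cdot\frac67\cdot\frac{10}{11}=\frac13+\frac{19}{231}.$$
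So $\varphi(n)>n/3+1$ for $n\ge13$. For $n=9$ we have $6>4$.

**Case $3\nmid n$ and $5\mid n$.** Lemma 6 with $p=5$ gives $3\kappa+2\le n/5$, where $\kappa\ge(r-2)/2$. Hence $4r\le 8n/15+8/3$. On the other hand,
$$\frac{\varphi(n)}n\ge\frac45\cdot\frac67\cdot\frac{10}{11}\cdot\frac{12}{13}=\frac{576}{1001}>\frac8{15}+\frac1{24}.$$
This settles $n\ge64$. The remaining values are $n=25,35,55$. For these, $\varphi(n)=20,24,40$, while $8n/15+8/3=16,\,64/3,\,32$.

**Case $\gcd(n,15)=1$.** Lemma 5 gives $4r\le 2n/3+8/3$.

- If $n=49$, then $\varphi(n)=42>106/3$.
- If $n\neq49$ has at most three distinct prime factors, then $n\ge77$ and $\varphi(n)/n\ge720/1001>2/3+1/20$.
- If $n$ has four distinct prime factors, then $n\ge17017$ and $\varphi(n)/n\ge11520/17017>2/3+1/100$.

In each subcase, $\varphi(n)>2n/3+8/3$.

## 5. At least five distinct prime factors

Now $\varphi(n)/n$ can be arbitrarily small, and Lemmas 5 and 6 no longer suffice. We construct a valuation for which $r$ of the values $v(z_j)$ are independent, yet more than two thirds of the $z_j$ share a small set of values. Inequalities (3) and (4) will show that this is impossible.

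Let $q'<q$ be the two largest prime divisors of $n$, so $q'\ge11$ and $q\ge13$. Let $M$ be the largest divisor of $n$ composed of these two primes. Put
$$m=n/M,\qquad T=\varphi(M)/2.$$
Then $\gcd(m,M)=1$, and
$$M\ge11q\ge143,\qquad \frac{\varphi(M)}M\ge\frac{120}{143},\qquad r\ge\frac{T\varphi(m)}2.\tag{5}$$
The last inequality is (1).

### Step 1. A tower of fields

For $0\le t\le T$, let $k_t$ be the coordinate field generated by the $z_{s+My}$ with $s\in I_{2t}$ and $y\in\mathbb Z_m$. Thus $k_0=\overline{\mathbb Q}$. By (b), $k_t$ is algebraic over the field generated by $k_{t-1}$ and the numbers $z_{2t-1+My}$.

We claim that $k_T=K$. Otherwise, (V1) gives a real $k_T$-valuation $v$ for which the primitive function $f(j)=v(z_j)$ is nonzero. It vanishes on all cosets $s+M\mathbb Z_n$ with $s\in I_{2T}$.

Identity (2) holds for any function and its Fourier transform, so
$$\sum_{x\in R_c}\widehat f(x)\zeta^{-sx}=0\qquad(s\in I_{2T}).$$
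But $\widehat f$ is supported on the units, and $R_c$ contains at most $\varphi(M)=2T$ units. By (B), $\widehat f$ vanishes on every $R_c$, a contradiction.

Let $r_t$ be the transcendence degree of $k_t/k_{t-1}$. Then $\sum_{t=1}^T r_t=r$. Choose a transcendence basis of $k_t/k_{t-1}$ among the $z_{2t-1+My}$, and let $v_t$ be a corresponding $k_{t-1}$-valuation on $k_t$, as in (V1). Define
$$D_t=\{c\in\mathbb Z_m:\ v_t(a_{2t-1}(c))<0\ \text{ or }\ v_t^*(a_{2t-1}(c))<0\}.$$

### Step 2. The sets $D_t$ are large on average

**Lemma 7.** $\sum_{t=1}^T|D_t|\ge3mT/7$.

*Proof.* Fix $t$, put $s=2t-1$, and let $f(y)=v_t(z_{s+My})$ for $y\in\mathbb Z_m$. Let $Z_1,\dots,Z_N$ be the level sets of $f$ belonging to its nonzero values.

Consider the functions $\ell\circ f$, where $\ell:\mathbb R\to\mathbb R$ is $\mathbb Q$-linear. They span a space of dimension at least $r_t$. They are primitive on $\mathbb Z_m$ by (c), and they lie in the span of the indicators of the $Z_e$. By (3) and (4),
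$$r_t\le\sum_{e=1}^N\frac1{|Z_e|}\sum_{y,y'\in Z_e}\Pi_{yy'}
\le\frac{\varphi(m)}m\sum_{e=1}^N\Big(1+\frac{|Z_e|-1}8\Big)
\le\frac{\varphi(m)}m\cdot\frac{7N+m}8.\tag{6}$$

We next show that $N\le|D_t|$. Let $N_-$ and $N_+$ be the numbers of distinct negative and positive values of $f$. For each negative value $\gamma$, choose $w_\gamma\in k_t$ with $v_t(w_\gamma)=\gamma$. With $\rho$ as in (V3) for $v_t$, put
$$X^\gamma(y)=\rho(z_{s+My}/w_\gamma).$$
This vector is nonzero where $f=\gamma$ and zero where $f>\gamma$. So the vectors $X^\gamma$ are linearly independent and are supported on $\{f<0\}$.

The Fourier transform of $X^\gamma$ is $c\mapsto\rho(a_s(c)/w_\gamma)$, which vanishes outside $D_t$. The projection onto functions with Fourier support in $D_t$ has all diagonal entries equal to $|D_t|/m$. Thus (4) gives
$$N_-\le|\{f<0\}|\,|D_t|/m.$$
The same argument applied to $v_t^*$ gives
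$$N_+\le|\{f>0\}|\,|D_t|/m.$$
Adding these yields $N\le|D_t|$.

Now (6) gives $7|D_t|\ge8mr_t/\varphi(m)-m$. Sum over $t$ and use (5). ∎

### Step 3. A random composite valuation

Independently for each $t$, choose $v_t'$ to be $v_t$ or $v_t^*$, each with probability $1/2$. Let
$$\pi_t:k_t\to k_{t-1}\cup\{\infty\}$$
be the place of $v_t'$. It is the identity on $k_{t-1}$.

The composite $\pi_1\circ\cdots\circ\pi_T$ is a place of $K$. Let $v$ be its valuation, with value group $\Gamma$. Then $v$ is a $k_0$-valuation with the following two properties.

1. If $\alpha\in k_t$ and $v_t'(\alpha)<0$, then $v(\alpha)<v(\beta)$ for every $\beta\in k_{t-1}$. Indeed, $\pi_t(\beta/\alpha)=0$, so the composite place also sends $\beta/\alpha$ to $0$. Taking $\beta=1$ gives $v(\alpha)<0$.

2. The values of $v$ on the $r$ chosen basis elements are linearly independent over $\mathbb Z$. Indeed, take a nontrivial Laurent monomial in these elements, and let $t$ be the last stage whose basis occurs in it. Then $\pi_t$, and hence the composite place, sends it to $0$ or $\infty$.

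For $c\in\mathbb Z_m$, let $E_c^-$ be the set of $x\in R_c$ at which $v(u_x)$ attains its minimum on $R_c$, provided this minimum is negative. Otherwise put $E_c^-=\emptyset$. Define $E_c^+$ in the same way for a positive maximum. These $2m$ sets are pairwise disjoint.

Fix $c$, and let $t_1>\dots>t_h$ be the indices $t$ with $c\in D_t$. Then $t_e\ge h-e+1$. For each $t_e$, designate one of the two choices of $v'_{t_e}$ that gives $a_{2t_e-1}(c)$ negative value.

With probability $2^{-e}$, the designated choice is made at $t_e$ but at none of $t_1,\dots,t_{e-1}$. We have $a_s(c)\in k_{t_e-1}$ for all $s\in I_{2t_e-2}$. So on this event, property 1 and Lemma 4 give
$$|E_c^-|\ge2t_e-1\ge2(h-e)+1.$$
Therefore
$$\mathbb E|E_c^-|\ge\sum_{e=1}^h2^{-e}\big(2(h-e)+1\big)=2h-3+3\cdot2^{-h}\ge2h-3.$$
The same bound holds for $\mathbb E|E_c^+|$: replace $a_s(c)$ by $\overline{a_s(c)}$ throughout, and apply Lemma 4 to $v^*$.

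The sum of $h$ over all $c$ is $\sum_t|D_t|$. By Lemma 7 and (5), some outcome of the random choices satisfies
$$\sum_c\big(|E_c^-|+|E_c^+|\big)\ge\frac{12mT}7-6m
=n\Big(\frac67\cdot\frac{\varphi(M)}M-\frac6M\Big)
\ge\frac{678}{1001}\,n>\frac{2n}3.\tag{7}$$
Fix such an outcome.

### Step 4. The contradiction

Let $\Gamma_0$ be the set of values taken by $v(u_x)$ on the sets $E_c^\pm$. Then $|\Gamma_0|\le2m$. Put
$$B=\{j\in\mathbb Z_n:v(z_j)\in\Gamma_0\}.$$
We have $B=-B$ by (b), and $|B|>2n/3$ by Lemma 3 and (7).

Consider the functions $j\mapsto\ell(v(z_j))$ with $\ell\in\operatorname{Hom}(\Gamma,\mathbb R)$. They are even and primitive. By property 2, they form a space of dimension at least $r$. Vanishing on $B$ imposes at most $2m$ linear conditions on this space.

Apply (4) to $\Pi$ and the projection onto even functions vanishing on $B$. Since $j\ne-j$ for $j\neq0$, inequality (3) gives
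$$r-2m\le\frac12\sum_{j\notin B}(\Pi_{jj}+\Pi_{j,-j})
\le\frac{\varphi(n)}{2n}\Big(\frac98(n-|B|)+1\Big).$$
Consequently
$$\frac r{\varphi(n)}<\frac3{16}+\frac{2m}{\varphi(n)}+\frac1{2n}.\tag{8}$$

For $b\ge3$ we have $(b/(b-1))^2<b/(b-2)$. Multiplying over all odd $b$ from $3$ to $q$ gives $n/\varphi(n)<\sqrt q$. Hence
$$\frac{2m}{\varphi(n)}=\frac2M\cdot\frac n{\varphi(n)}<\frac2{11\sqrt q}\le\frac2{11\sqrt{13}}<\frac1{18}.$$
Also $1/(2n)<1/144$. So (8) gives
$$\frac r{\varphi(n)}<\frac3{16}+\frac1{18}+\frac1{144}=\frac14,$$
contradicting (1). This proves Theorem 2, and with it Theorem 1. ∎

## 6. Uniform mixing on $\mathbb Z_p^4$

A regular graph is periodic exactly when its eigenvalues are integers [9]. One might hope to deduce Theorem 1 from a general principle that uniform mixing implies periodicity. Indeed, Coutinho and Guo [7, §3] pose the problem of showing that the eigenvalues of $U(\tau)$ at a uniform mixing time are roots of unity. In a related direction, Mullin conjectured that uniform mixing does not occur on any Cayley graph of $\mathbb Z_p^d$ for a prime $p\ge5$; see [10]. Both statements are false.

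Let $p$ be an odd prime. Define
$$S=\{(\alpha,\alpha a,\beta,\beta b):\ \alpha,\beta\in\mathbb Z_p^\times,\ \ a,b\in\{0,\dots,p-1\},\ \ a+b\ge p\},$$
where the inequality is read in the integers.

**Theorem 8.** *Let $S'=-S'$ be any set, possibly empty, of nonzero vectors of the form $(0,x_2,0,x_4)$. The Cayley graph of $\mathbb Z_p^4$ with connection set $S\cup S'$ admits uniform mixing at time $\tau=2\pi/p^2$.*

The phases in the proof form a bent function of Maiorana–McFarland type. For the connection between bent functions and uniform mixing, see [4].

*Proof.* Write $\omega=\exp(2\pi i/p)$, and use brackets for indicators. At the character $x\mapsto\omega^{c\cdot x}$, the set $S$ contributes the eigenvalue
$$\lambda_c=\sum_{a+b\ge p}\big(p[c_1+ac_2=0]-1\big)\big(p[c_3+bc_4=0]-1\big).$$
Each $a$ occurs in exactly $a$ pairs $(a,b)$, and each $b$ occurs in exactly $b$ pairs.

Put $y^\dagger=y^{p-2}$. This is a permutation of $\mathbb Z_p$ that fixes $0$ and inverts the other elements. Since $\sum_{a=0}^{p-1}a\equiv0\pmod p$, we have, for all $c_1$ and $c_2$,
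$$\sum_{a=0}^{p-1} a\,[c_1+ac_2=0]\equiv-c_1c_2^\dagger\pmod p.$$
Therefore
$$\lambda_c\equiv\binom p2+p\,(c_1c_2^\dagger+c_3c_4^\dagger)\pmod{p^2}.$$

The set $S'$ is disjoint from $S$. It contributes a real number $\eta(c_2,c_4)$ that does not depend on $c_1$ or $c_3$. The spectral decomposition gives
$$U(\tau)_{x,0}=\frac{\exp\big(i\tau\binom p2\big)}{p^4}\sum_{c\in\mathbb Z_p^4}\exp\big(i\tau\eta(c_2,c_4)\big)\,\omega^{c_1c_2^\dagger+c_3c_4^\dagger+c\cdot x}.$$
The sum over $c_1,c_3$ vanishes unless $c_2^\dagger=-x_1$ and $c_4^\dagger=-x_3$. Exactly one pair $(c_2,c_4)$ survives, and its contribution has absolute value $p^2$. Hence $|U(\tau)_{x,0}|=p^{-2}$ for every $x$. ∎

Thus Mullin's conjecture fails for every prime $p\ge5$. For $S'=\emptyset$ the graph is integral, so these examples must appear in any classification of integral abelian Cayley graphs with uniform mixing, such as the one announced in [4].

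For $p\ge5$ and $S'=\{\pm(0,1,0,0)\}$, the graph has an irrational eigenvalue $\theta\in\mathbb Z+2\cos(2\pi/p)$. It is therefore not periodic, and the eigenvalue $\exp(2\pi i\theta/p^2)$ of $U(\tau)$ is not a root of unity. This answers the problem of Coutinho and Guo in the negative. These examples do not bear on Mullin's separate conjecture that $\exp(i\tau)$ itself is a root of unity.
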